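\documentclass[fleqn,a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\T{\mathbb T}
\def\C{\mathcal C}
\def\eps{\varepsilon}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\title{A short proof of well-posedness for the Schr\"odinger equation
with spatial white noise potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Debussche and Weber on the linear and
cubic Schr\"odinger equations with a white noise potential on $\T^2$. We measure
the time derivative of the solution in a Sobolev space of negative order, where
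it is bounded uniformly in the regularization. Existence, uniqueness and
convergence then follow from one Gronwall estimate.
\end{abstract}

\noindent{\bf Mathematics Subject Classification}: 35Q55, 60H15.\medskip

\noindent{\bf Key words}: Nonlinear Schr\"odinger equation, white noise,
Brezis--Gallouet inequality.

\section{Introduction}

This note is about the equation
$$
i\partial_tu=\Delta u+\xi u+\lambda|u|^2u,\qquad x\in\T^2,\ t\ge0,
$$
where $\xi$ is a real spatial white noise and $\lambda\in\{-1,0,1\}$. Debussche
and Weber \cite{DW} solved it globally, after renormalization, for the unknown
$v=e^Yu$ with $Y=\Delta^{-1}\xi$. They proved that for $v(0)\in H^2$, small in
$L^2$ if $\lambda=1$, the solutions $v_\eps$ driven by a mollified noise converge
in $C([0,T];H^\gamma)$, $1<\gamma<2$, to the unique solution of a limit equation.
We reprove their linear and nonlinear theorems with the same hypotheses and
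conclusions (Theorems \ref{tlin} and \ref{tnl}).

The proof in \cite{DW} rests on an $H^2$ bound that diverges like a power of
$|\ln\eps|$. This divergence enters the estimate for the difference of two
solutions and has to be offset by a polynomial rate of convergence for the noise.
One then treats a dyadic sequence by the Borel--Cantelli lemma, and finally the
whole family. The same scheme underlies \cite{TV1,TV2,DLTV}, where modified
energies and Strichartz estimates give higher powers and almost sure convergence,
two extensions that we do not consider. A second approach uses paracontrolled
calculus to construct the operator $\Delta+\xi$, and treats data in its domain or
of low regularity \cite{AC,GUZ,MZ1}. The recent work \cite{MZ2} constructs energy
solutions by the exponential transform, and proves their uniqueness with
paracontrolled Strichartz estimates.

Our starting point is that the divergence comes from the choice of norm. The
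function $\partial_tv_\eps(0)$ contains the term $\nabla Y_\eps\cdot\nabla v(0)$,
which is in general unbounded in $L^2$ but is bounded in $H^{-\sigma}$ for
$\sigma>0$. Two facts allow us to stay in this space. First, the linear flow is
uniformly bounded on $H^{-\sigma}$, by conservation of mass and energy,
interpolation and duality. Second, multiplication by $v$ on $H^{-\sigma}$ obeys
the same logarithmic bound as on $L^2$. Together they give a bound on $v_\eps$ in
$H^{2-\sigma}$ {\it that does not diverge}. With it, $v_\eps$ depends on the
renormalized noise in a locally Lipschitz way, and this yields existence,
uniqueness and convergence at once. We need no rate of convergence, no estimate
of a diverging quantity, no dispersive estimate and no description of the domain
of $\Delta+\xi$.

The change of unknown and the renormalization are due to Hairer and Labb\'e
\cite{HL}. The $H^1$ bound, and the plan of applying the argument of Brezis and
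Gallouet \cite{BG} to $\partial_tv$, are taken from \cite{DW}. Trading two space
derivatives for a time derivative is a classical device \cite{Kato}; see
\cite{Pecher} for a version with fractional time derivatives. The quadratic form
of Section \ref{s3} is studied in \cite{MO}, and Sobolev bounds for the linear
flow are familiar from the operator approach \cite{GUZ,MZ1}. What is new, to our
knowledge, is to carry out both the a priori estimate and the comparison of
solutions in $H^{-\sigma}$. Apart from the textbook facts recalled where they are
used, everything is proved below, including the convergence of the noise.
\medskip

We write $\T^2=(\R/2\pi\Z)^2$, $f=\sum_k\hat f(k)e^{ik\cdot x}$,
$\langle k\rangle=(1+|k|^2)^{1/2}$ and $D=(1-\Delta)^{1/2}$. We set
$\|f\|_{H^s}=\|D^sf\|_{L^2}$, and $\C^s=B^s_{\infty,\infty}$ is the
H\"older--Besov space. Given $\gamma\in(1,2)$, we fix $\sigma$ and $\kappa$ with
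$$
\sigma>0,\qquad 1+\sigma<\gamma<2-\sigma,\qquad \kappa=\sigma/2 .
$$
In particular $\sigma<1/2$. The letter $c$ stands for deterministic constants
that do not depend on $\eps$ or $t$.

\section{Preliminaries}

As in \cite{DW}, the noise has zero average:
$\xi=\frac1{2\pi}\sum_{k\ne0}g_ke^{ik\cdot x}$, where the $g_k$ are standard
complex Gaussians, independent except that $g_{-k}=\bar g_k$. Let
$\rho\in C_c^\infty(\R^2;\R)$ have integral one. For $\eps\in(0,1]$ put
$\xi_\eps=\eps^{-2}\rho(\cdot/\eps)*\xi$ and
$$
Y=\Delta^{-1}\xi,\qquad Y_\eps=\Delta^{-1}\xi_\eps,\qquad
Z_\eps=|\nabla Y_\eps|^2-C_\eps,\qquad C_\eps=\E|\nabla Y_\eps|^2 .
$$
We denote by $K_\eps$ any quantity of the form
$$
c\,\exp\big(c\|Y_\eps\|_{\C^{1-\kappa}}\big)\big(1+\|Z_\eps\|_{\C^{-\kappa}}\big)^c .
$$
The only probabilistic input is the following qualitative form of a result of
\cite{HL}.

\begin{Lemma}\label{lnoise}
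There is a random distribution $Z$, also written ${:}|\nabla Y|^2{:}$, such that
for every $p\in[1,\infty)$, $(Y_\eps,Z_\eps)\to(Y,Z)$ in
$L^p(\Omega;\C^{1-\kappa}\times\C^{-\kappa})$ as $\eps\to0$. Moreover
$\sup_\eps\E K_\eps^p<\infty$.
\end{Lemma}

\begin{pf}
Let $\delta=\kappa/2$ and $p\ge2/\delta$. Let $X$ be a smooth stationary field
with values in the Wiener chaoses of order at most two. On these chaoses the
$L^p(\Omega)$ and $L^2(\Omega)$ norms are equivalent \cite[Chapter 5]{Janson}.
By Sobolev embedding and stationarity,
$$
\E\|X\|_{\C^{s-\delta}}^p\le c\int_{\T^2}\E|D^sX(x)|^p\,dx
\le c\,\big(\E\|X\|_{H^s}^2\big)^{p/2}.
$$
So only second moments are needed. The numbers
$\theta_\eps(k)=\int\rho(x)e^{-i\eps k\cdot x}dx$ are uniformly bounded and tend
to $1$ as $\eps\to0$. We have
$$
Z_\eps=-\frac1{4\pi^2}\sum_{k,l\ne0}\frac{k\cdot l}{|k|^2|l|^2}\,
\theta_\eps(k)\theta_\eps(l)\,(g_kg_l-\E g_kg_l)\,e^{i(k+l)\cdot x}.
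$$
By Wick's formula, the covariance of $g_kg_l$ and $g_{k'}g_{l'}$ is
$\delta_{kk'}\delta_{ll'}+\delta_{kl'}\delta_{lk'}$. Hence
\begin{align*}
\E\|Y_\eps-Y_\eta\|_{H^{1-\delta}}^2&\le c\sum_{k\ne0}
\frac{|\theta_\eps(k)-\theta_\eta(k)|^2}{|k|^{2+2\delta}},\\
\E\|Z_\eps-Z_\eta\|_{H^{-\delta}}^2&\le c\sum_{k,l\ne0}
\frac{|\theta_\eps(k)\theta_\eps(l)-\theta_\eta(k)\theta_\eta(l)|^2}
{|k|^2|l|^2\langle k+l\rangle^{2\delta}} .
\end{align*}
Both series converge when the numerators are replaced by $1$. For the second,
use Young's convolution inequality with $|k|^{-2}\in\ell^{4/(4-\delta)}$ and
$\langle k\rangle^{-2\delta}\in\ell^{2/\delta}$. By dominated convergence both
tend to $0$ as $\eps,\eta\to0$, which proves the convergence. The same
computation bounds $\E\|Z_\eps\|_{\C^{-\kappa}}^p$ uniformly. Finally
$\|Y_\eps\|_{\C^{1-\kappa}}\le\|\rho\|_{L^1}\|Y\|_{\C^{1-\kappa}}$, and the norm
of the Gaussian field $Y$ has all exponential moments by Fernique's theorem.
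\end{pf}

From now on the estimates are pathwise. We include the value $\eps=0$ by setting
$(Y_0,Z_0)=(Y,Z)$, and we write
\begin{align*}
&m_\eps=e^{-2Y_\eps},\qquad A_\eps f=\Delta f-2\nabla Y_\eps\cdot\nabla f+Z_\eps f,\\
&R_\eps=\|Y_\eps\|_{\C^{1-\kappa}}+\|Z_\eps\|_{\C^{-\kappa}},\qquad
d(\eps,\eta)=\|Y_\eps-Y_\eta\|_{\C^{1-\kappa}}+\|Z_\eps-Z_\eta\|_{\C^{-\kappa}} .
\end{align*}
The equation to be studied is
\begin{equation}\label{eq}
i\partial_tv=A_\eps v+\lambda m_\eps|v|^2v,\qquad v(0)=v_0=e^Yu_0\in H^2 .
\end{equation}
The datum $v_0$ may depend on $\xi$ in any measurable way.

Since $\kappa<\sigma<1-\kappa$, the standard product rules in Besov spaces
\cite[Section 2.8.1]{BCD} give
\begin{equation}\label{prod}
\|fg\|_{H^{\pm\sigma}}\le c\|f\|_{\C^{1-\kappa}}\|g\|_{H^{\pm\sigma}},\qquad
\|fg\|_{H^{-\sigma}}\le c\|f\|_{\C^{-\kappa}}\|g\|_{H^\sigma}.
\end{equation}
As $\C^{1-\kappa}$ is a Banach algebra, $\|m_\eps^{\pm1}\|_{\C^{1-\kappa}}\le K_\eps$.
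So multiplication by $m_\eps^{\pm1}$ has norm at most $K_\eps$ on $H^\sigma$ and on
$H^{-\sigma}$. The second rule gives, for $\eps,\eta\ge0$,
\begin{equation}\label{pert}
\begin{aligned}
\|(A_\eps-\Delta)f\|_{H^{-\sigma}}&\le K_\eps\|f\|_{H^{1+\sigma}},\\
\|(A_\eps-A_\eta)f\|_{H^{-\sigma}}&\le c\,d(\eps,\eta)\|f\|_{H^{1+\sigma}} .
\end{aligned}
\end{equation}
Thus \eqref{eq} makes sense in $H^{-1}$ for $v\in C([0,T];H^{1+\sigma})$, even when
$\eps=0$. This is what we mean by a solution.

For $\eps>0$ the coefficients are smooth, and
$A_\eps=e^{Y_\eps}(\Delta+\xi_\eps-C_\eps)e^{-Y_\eps}$. Therefore $u=e^{-Y_\eps}v$
solves the original equation with the potential $\xi_\eps-C_\eps$, and the
classical theory applies \cite{BG,Caz}. The operators $S_\eps(t)=e^{-itA_\eps}$ form
a strongly continuous group on each $H^s$, unitary on $L^2(m_\eps dx)$. A
contraction in the algebra $H^2$ gives a unique maximal solution
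$$
v_\eps\in C([0,T_\eps);H^2)\cap C^1([0,T_\eps);L^2).
$$
Since $\||f|^2f\|_{H^2}\le c\|f\|_{L^\infty}^2\|f\|_{H^2}$, the time $T_\eps$ can be
finite only if $\|v_\eps(t)\|_{L^\infty}$ is unbounded on $[0,T_\eps)$. This
solution conserves the mass and the energy
$$
N_\eps(v)=\int|v|^2m_\eps\,dx,\qquad
E_\eps(v)=\int\Big(|\nabla v|^2-Z_\eps|v|^2-\frac\lambda2m_\eps|v|^4\Big)m_\eps\,dx .
$$

The cubic term will be handled by the following version of the Brezis--Gallouet
inequality.

\begin{Lemma}\label{lbg}
For $f\in H^{1+\sigma}$ and $g\in H^{-\sigma}$,
$$
\|fg\|_{H^{-\sigma}}\le c\,(1+\|f\|_{H^1})\sqrt{\ln(e+\|f\|_{H^{1+\sigma}})}\;
\|g\|_{H^{-\sigma}} .
$$
\end{Lemma}

\begin{pf}
By duality we may replace $H^{-\sigma}$ by $H^\sigma$. Let $f_*$ and $g_*$ have
Fourier coefficients $|\hat f|$ and $|\hat g|$. Since
$\langle k+l\rangle^\sigma\le\langle k\rangle^\sigma+\langle l\rangle^\sigma$,
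\begin{align*}
\|fg\|_{H^\sigma}&\le\|f_*\|_{L^\infty}\|D^\sigma g_*\|_{L^2}
+\|D^\sigma f_*\|_{L^{2/\sigma}}\|g_*\|_{L^{2/(1-\sigma)}}\\
&\le c\,\big(\|\hat f\|_{\ell^1}+\|f\|_{H^1}\big)\|g\|_{H^\sigma},
\end{align*}
by the embeddings $H^{1-\sigma}\subset L^{2/\sigma}$ and
$H^\sigma\subset L^{2/(1-\sigma)}$. For $n\ge e$, the Cauchy--Schwarz inequality on
$|k|\le n$ and on $|k|>n$ gives
$$
\|\hat f\|_{\ell^1}\le c\sqrt{\ln n}\,\|f\|_{H^1}+c\,n^{-\sigma}\|f\|_{H^{1+\sigma}} .
$$
Take $n=(e+\|f\|_{H^{1+\sigma}})^{1/\sigma}$.
\end{pf}

\section{The linear case}\label{s3}

Let $Q_\eps(f)=\int(|\nabla f|^2+|f|^2)m_\eps\,dx$. Up to factors $K_\eps$, the
quantities $N_\eps(f)$ and $Q_\eps(f)$ are equivalent to $\|f\|_{L^2}^2$ and
$\|f\|_{H^1}^2$. By \eqref{prod}, interpolation and Young's inequality,
\begin{equation}\label{form}
\begin{aligned}
\Big|\int Z_\eps|f|^2m_\eps\,dx\Big|&\le\|Z_\eps f\|_{H^{-\sigma}}\|m_\eps f\|_{H^\sigma}
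\le K_\eps\|f\|_{H^\sigma}^2\\
&\le K_\eps Q_\eps(f)^\sigma N_\eps(f)^{1-\sigma}
\le\tfrac14Q_\eps(f)+K_\eps N_\eps(f).
\end{aligned}
\end{equation}

\begin{Proposition}\label{pgroup}
For $\eps>0$ and $t\in\R$,
$\|S_\eps(t)f\|_{H^{-\sigma}}\le K_\eps\|f\|_{H^{-\sigma}}$.
\end{Proposition}

\begin{pf}
The group conserves $N_\eps$ and the energy with $\lambda=0$. By \eqref{form}, its
norm is therefore at most $K_\eps$ on $L^2$ and on $H^1$, hence on $H^\sigma$ by
interpolation. Since $S_\eps(t)$ is unitary on $L^2(m_\eps dx)$, its adjoint in
$L^2(dx)$ is $m_\eps S_\eps(-t)m_\eps^{-1}$. Each of these three factors has norm at
most $K_\eps$ on $H^\sigma$, and the claim follows by duality.
\end{pf}

To return to positive regularity we use, for $f\in H^2$,
\begin{equation}\label{ell}
\begin{aligned}
\|A_\eps f\|_{H^{-\sigma}}&\le K_\eps\|f\|_{H^{2-\sigma}},\\
\|f\|_{H^{2-\sigma}}&\le2\|A_\eps f\|_{H^{-\sigma}}+K_\eps\|f\|_{L^2}.
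\end{aligned}
\end{equation}
Both follow from \eqref{pert}, because $\|f\|_{H^{2-\sigma}}=\|f-\Delta f\|_{H^{-\sigma}}$
and because $1+\sigma<2-\sigma$ implies
$K_\eps\|f\|_{H^{1+\sigma}}\le\frac12\|f\|_{H^{2-\sigma}}+K_\eps\|f\|_{L^2}$.
As $A_\eps$ commutes with $S_\eps(t)$, Proposition \ref{pgroup} and \eqref{ell} give
\begin{equation}\label{linbound}
\sup_{t\in\R}\|S_\eps(t)v_0\|_{H^{2-\sigma}}\le K_\eps\|v_0\|_{H^{2-\sigma}} .
\end{equation}

We next compare two solutions. The cubic term adds no difficulty here, so the
next two statements allow any $\lambda\in\{-1,0,1\}$.

\begin{Proposition}\label{pcomp}
Let $v$ and $\tilde v$ solve \eqref{eq} on $[0,T]$, with the same datum and with
indices $\eps>0$ and $\eta\ge0$ respectively. Suppose that $R_\eps$, $R_\eta$ and
the norms of $v,\tilde v$ in $C([0,T];H^{1+\sigma})$ are at most $M$. Then
$$
\sup_{t\in[0,T]}\|v(t)-\tilde v(t)\|_{H^{-\sigma}}\le C(M,T)\,d(\eps,\eta).
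$$
\end{Proposition}

\begin{pf}
The difference $r=v-\tilde v$ lies in $C([0,T];H^1)\cap C^1([0,T];H^{-1})$ and solves
$i\partial_tr=A_\eps r+h$, $r(0)=0$, where
$$
h=(A_\eps-A_\eta)\tilde v+\lambda(m_\eps-m_\eta)|\tilde v|^2\tilde v
+\lambda m_\eps\big((v+\tilde v)\,\bar v\,r+\tilde v^2\,\bar r\big).
$$
We bound the first term by \eqref{pert}, the second in $L^\infty$, and the third by
\eqref{prod} and Lemma \ref{lbg}. This gives
$\|h\|_{H^{-\sigma}}\le C(M)\big(d(\eps,\eta)+\|r\|_{H^{-\sigma}}\big)$. Since $\eps>0$,
Duhamel's formula $r(t)=-i\int_0^tS_\eps(t-s)h(s)\,ds$ holds in $H^{-1}$.
Proposition \ref{pgroup} and Gronwall's lemma conclude the proof.
\end{pf}

Call a deterministic sequence of positive numbers $\eps_n\to0$ {\it good} if
$d(\eps_n,0)\to0$ almost surely. Along such a sequence $R_{\eps_n}$ and $K_{\eps_n}$
are almost surely bounded. By Lemma \ref{lnoise}, every sequence tending to $0$ has
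a good subsequence.

\begin{Corollary}\label{cconv}
Suppose that along every good sequence, almost surely, the functions $v_{\eps_n}$
with $n$ large are defined on $[0,T]$ and form a bounded sequence in
$C([0,T];H^{2-\sigma})$. Then, almost surely, \eqref{eq} with $\eps=0$ has a unique
solution $v\in C([0,T];H^\gamma)$, and $v_\eps\to v$ in probability in this space.
\end{Corollary}

\begin{pf}
Take a good sequence. By Proposition \ref{pcomp}, $(v_{\eps_n})$ is almost surely
Cauchy in $C([0,T];H^{-\sigma})$, hence in $C([0,T];H^\gamma)$ by interpolation. By
\eqref{pert} and $H^\gamma\subset L^\infty$, the right-hand side of \eqref{eq}
converges in $C([0,T];H^{-1})$, so the limit $v$ is a solution for $\eps=0$. If
$\tilde v$ is any solution for $\eps=0$, Proposition \ref{pcomp} with $\eta=0$ shows
that $v_{\eps_n}\to\tilde v$ in $C([0,T];H^{-\sigma})$. Thus $\tilde v=v$. In
particular the limit is the same for all good sequences. Every sequence tending to
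$0$ therefore has a subsequence along which $v_\eps\to v$ almost surely, and this is
convergence in probability.
\end{pf}

\begin{Theorem}[Debussche--Weber]\label{tlin}
Let $\lambda=0$, $T\ge0$, $\gamma\in(1,2)$ and $v_0\in L^p(\Omega;H^2)$ with $p>1$.
Almost surely, the problem
$$
i\partial_tv=\Delta v-2\nabla Y\cdot\nabla v+{:}|\nabla Y|^2{:}\,v,\qquad v(0)=v_0,
$$
has a unique solution in $C([0,T];H^\gamma)$. For every $q<p$, $v_\eps\to v$ in
$L^q(\Omega;C([0,T];H^\gamma))$ as $\eps\to0$.
\end{Theorem}

\begin{pf}
By \eqref{linbound}, Corollary \ref{cconv} applies. By \eqref{linbound},
Lemma \ref{lnoise} and H\"older's inequality, $(v_\eps)$ is bounded in
$L^{q'}(\Omega;C([0,T];H^\gamma))$ for $q<q'<p$. Uniform integrability turns
convergence in probability into convergence in $L^q$.
\end{pf}

\section{The nonlinear equation}\label{s4}

Let $\lambda=\pm1$. It remains to check the hypothesis of Corollary \ref{cconv}.
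In the two propositions below we fix $\eps>0$ and assume that
\begin{equation}\label{small}
\|e^{-2Y_\eps}\|_{L^\infty}^3\|e^{2Y_\eps}\|_{L^\infty}\|v_0\|_{L^2}\le1
\quad\mbox{if }\lambda=1 .
\end{equation}
We also take $M\ge R_\eps+\|v_0\|_{H^{2-\sigma}}$, and $C$ denotes constants that
depend only on $M$ and $\sigma$.

\begin{Proposition}\label{ph1}
For all $t<T_\eps$, $\|v_\eps(t)\|_{H^1}\le C$.
\end{Proposition}

\begin{pf}
We use Ladyzhenskaya's inequality in the form
\begin{equation}\label{lady}
\|f\|_{L^4}^4\le\|f\|_{L^2}^2\|f\|_{H^1}^2 .
\end{equation}
To check the constant, note that for smooth periodic $f$ and $j=1,2$,
$$
\sup_{x_j}|f|^2\le\int_0^{2\pi}\Big(\frac{|f|^2}{2\pi}+|f||\partial_jf|\Big)dx_j .
$$
Multiplying these two bounds and integrating gives
$$
\|f\|_{L^4}^4\le\|f\|_{L^2}^2\prod_{j=1}^2
\Big(\frac{\|f\|_{L^2}}{2\pi}+\|\partial_jf\|_{L^2}\Big),
$$
and the product is at most $\|f\|_{H^1}^2$.

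Write $v=v_\eps(t)$, $a=\|m_\eps\|_{L^\infty}$ and $b=\|m_\eps^{-1}\|_{L^\infty}$. Since
$Y_\eps$ has zero average, $a\ge1$. If $\lambda=1$, then \eqref{lady}, conservation of
mass and \eqref{small} give
$$
\int|v|^4m_\eps^2\,dx\le a^2b^2N_\eps(v_0)Q_\eps(v)
\le a^3b^2\|v_0\|_{L^2}^2Q_\eps(v)\le Q_\eps(v).
$$
If $\lambda=-1$, the quartic term of the energy is nonnegative. In both cases
\eqref{form} yields
$$
\tfrac14Q_\eps(v)\le E_\eps(v)+K_\eps N_\eps(v)=E_\eps(v_0)+K_\eps N_\eps(v_0).
$$
The right-hand side is at most $C$, by \eqref{form} and \eqref{lady} applied to $v_0$.
\end{pf}

\begin{Proposition}\label{pmain}
We have $T_\eps=\infty$, and $\|v_\eps(t)\|_{H^{2-\sigma}}\le\exp(Ce^{Ct})$ for all
$t\ge0$.
\end{Proposition}

\begin{pf}
Write $v=v_\eps$, $F=\lambda m_\eps|v|^2v$ and $w=\partial_tv=-i(A_\eps v+F)$, and set
$$
\phi(t)=e+\|w(t)\|_{H^{-\sigma}},\qquad t<T_\eps .
$$
By Proposition \ref{ph1} and $H^1\subset L^6$, we have $\|F(t)\|_{L^2}\le C$. So
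\eqref{ell} gives
\begin{equation}\label{vw}
\phi(0)\le C,\qquad\|v(t)\|_{H^{2-\sigma}}\le C\phi(t).
\end{equation}
The function $F$ is $C^1$ in time with values in $L^2$, and
$\partial_tF=\lambda m_\eps(2|v|^2w+v^2\bar w)$. Differentiating
$v(t)=S_\eps(t)v_0-i\int_0^tS_\eps(s)F(t-s)\,ds$, we get
$$
w(t)=S_\eps(t)w(0)-i\int_0^tS_\eps(t-s)\,\partial_tF(s)\,ds .
$$
We apply \eqref{prod} to the factor $m_\eps$ in $\partial_tF$, and Lemma \ref{lbg} to
each of the two factors $v$ or $\bar v$. With Proposition \ref{ph1} and \eqref{vw},
this gives
$$
\|\partial_tF\|_{H^{-\sigma}}\le C\ln(e+\|v\|_{H^{1+\sigma}})\,\|w\|_{H^{-\sigma}}
\le C\phi\ln\phi .
$$
Hence, by Proposition \ref{pgroup},
$$
\phi(t)\le\Phi(t):=C+C\int_0^t\phi\ln\phi\,ds .
$$
Then $(\ln\Phi)'\le C\ln\Phi$, so $\ln\Phi(t)\le Ce^{Ct}$. By \eqref{vw}, the stated
bound holds on $[0,T_\eps)$. Since $H^{2-\sigma}\subset L^\infty$, it forces
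$T_\eps=\infty$.
\end{pf}

\begin{Theorem}[Debussche--Weber]\label{tnl}
Let $\lambda=\pm1$, $T\ge0$ and $\gamma\in(1,2)$. Suppose that, almost surely,
$v_0=e^Yu_0\in H^2$ and
\begin{equation}\label{small0}
\|e^{-2Y}\|_{L^\infty}^3\|e^{2Y}\|_{L^\infty}\|v_0\|_{L^2}<1\quad\mbox{if }\lambda=1 .
\end{equation}
Then, almost surely, $v_\eps$ is global for all small $\eps$, and the problem
$$
i\partial_tv=\Delta v-2\nabla Y\cdot\nabla v+{:}|\nabla Y|^2{:}\,v
+\lambda e^{-2Y}|v|^2v,\qquad v(0)=v_0,
$$
has a unique solution in $C([0,T];H^\gamma)$. As $\eps\to0$, $v_\eps\to v$ in
probability in $C([0,T];H^\gamma)$.
\end{Theorem}

\begin{pf}
Almost surely $Y$ is continuous, so $Y_\eps\to Y$ uniformly and \eqref{small0} implies
\eqref{small} for all small $\eps$. For these $\eps$, Proposition \ref{pmain} applies.
Along a good sequence, $M=\sup_nR_{\eps_n}+\|v_0\|_{H^{2-\sigma}}$ is almost surely
finite, so the bound of that proposition does not depend on $n$. The theorem follows
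from Corollary \ref{cconv}.
\end{pf}

\begin{Remark}
The datum enters the constants of Proposition \ref{pmain} only through its
$H^{2-\sigma}$ norm, so this estimate loses no derivative. It passes to the limit $v$
by weak lower semicontinuity of the norm.
\end{Remark}

\end{document}
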